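\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\zv}{\mathbb{Z}^\nu}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the comb domain characterization of small quasiperiodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder, Damanik, Goldstein and Luki\'c proved that small analytic quasiperiodic potentials with Diophantine frequency correspond to comb domains with exponentially small slits. We give short proofs of both directions, without multiscale analysis or periodic approximation. The loss in the exponents can be made arbitrarily small.
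\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the Schr\"odinger operator $H_V=-\partial_x^2+V$ on $L^2(\bbR)$ with a real quasiperiodic potential
\begin{equation}\label{eqV}
V(x)=U(\omega x)=\sum_{n\in\zv}c(n)e^{2\pi i n\omega x}.
\end{equation}
Put $k_m=\pi m\omega$ and $\zv_+=\{m\in\zv : k_m>0\}$. The gap labelling theorem of Johnson--Moser \cite{JM} gives the spectrum the form
\[
\cS=[E_0,\infty)\setminus\bigcup_{m\in\zv_+}(E_m^-,E_m^+),
\]
where $[E_m^-,E_m^+]$ is the interval, possibly a point, on which the rotation number equals $k_m$.

Let $w(z)$ be the mean value of $\psi_+'/\psi_+$, where $\psi_+$ is the Weyl solution at $+\infty$ for the energy $z$. The Marchenko--Ostrovskii map $\Theta=-iw$ \cite{MO,JM} sends $\bbC\setminus[E_0,\infty)$ conformally onto a domain $\Omega$ in the upper half-plane $\bbC_+$, called the Marchenko--Ostrovskii domain of $V$. It satisfies $\Theta(\bar z)=-\overline{\Theta(z)}$, and $\Theta(z)\sim i\sqrt{-z}$ as $z\to-\infty$. Because of these normalizations, $\Omega$ and $E_0$ determine $\Theta$, and hence $\cS$. We are interested in the case where $\Omega$ is a comb domain,
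\begin{equation}\label{eqComb}
\Omega=\bbC_+\setminus\bigcup_{m\in\zv\setminus\{0\}}(k_m,k_m+ih_m],\qquad h_{-m}=h_m\ge0 .
\end{equation}

Marchenko--Ostrovskii \cite{MO} used such domains to describe the spectra of periodic potentials; see \cite{EY} for a survey. For small analytic quasiperiodic potentials, Damanik--Goldstein \cite{DG} compared gap lengths with Fourier coefficients by multiscale analysis. Damanik--Goldstein--Luki\'c extended that analysis to rational frequencies \cite{DGL1}, described the isospectral torus \cite{DGL2}, and proved that the spectrum is homogeneous \cite{DGL3}. Building on these four papers, Binder--Damanik--Goldstein--Luki\'c \cite{BDGL} characterized the comb domains of such potentials. Our purpose is to prove their characterization directly.

\begin{defi}
For $\ve,\kappa>0$, let $\cP(\omega,\ve,\kappa)$ be the set of real potentials \eqref{eqV} such that $|c(n)|\le\ve e^{-\kappa|n|}$ for all $n\in\zv$, where $|n|=\sum_j|n_j|$. We give it the metric of $L^\infty(\bbR)$, in which it is compact.
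\end{defi}

Throughout, $0<\kappa_0\le1$ and $0<\beta<1$ are fixed, and $\omega\in\bbR^\nu$ satisfies
\begin{equation}\label{eqDC}
|n\omega|\ge a_0|n|^{-b_0},\qquad n\in\zv\setminus\{0\},
\end{equation}
with $0<a_0<1$ and $\nu<b_0<\infty$.

\begin{theorem}\label{thmDirect}
There is $\ve_*=\ve_*(a_0,b_0,\kappa_0,\beta)>0$ with the following property. If $\ve<\ve_*$, then the Marchenko--Ostrovskii domain of every $V\in\cP(\omega,\ve,\kappa_0)$ has the form \eqref{eqComb}, with
\[
h_m\le\ve^\beta e^{-\beta\kappa_0|m|}.
\]
The functions $V\mapsto h_m$ are continuous on $\cP(\omega,\ve,\kappa_0)$.
\end{theorem}

For the converse, let $\cR(\cS)$ be the set of reflectionless potentials with spectrum $\cS$, and let $\cD(\cS)$ be the torus of Dirichlet data. The definitions are recalled in Section~\ref{secGeneral}.

\begin{theorem}\label{thmInverse}
There is $\ve^*=\ve^*(a_0,b_0,\kappa_0,\beta,|\omega|)>0$ with the following property. Let $\ve<\ve^*$, $\kappa\ge\kappa_0$, and
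\begin{equation}\label{eqHeights}
0\le h_m=h_{-m}\le\ve e^{-\kappa|m|},\qquad m\in\zv\setminus\{0\}.
\end{equation}
Then \eqref{eqComb} is the Marchenko--Ostrovskii domain of a potential with $E_0=0$. If $\cS$ is its spectrum, every point of $\cD(\cS)$ is the Dirichlet data of exactly one $V\in\cR(\cS)$, and
\[
\cR(\cS)\subset\cP(\omega,\ve^\beta,\beta\kappa).
\]
\end{theorem}

Taking $\beta=1/2$ in Theorem~\ref{thmDirect} gives \cite[Theorem 1.2]{BDGL}, where the bound is $\ve^{1/2}e^{-\kappa_0|m|/5}$. Taking $\beta=1/3$ in Theorem~\ref{thmInverse} gives \cite[Theorem 1.3]{BDGL}, where $\kappa\ge5\kappa_0$ and the class is $\cP(\omega,\ve^{1/4},\kappa/3)$. The differentiability results in the second part of \cite{BDGL} are not treated here.

Two points of normalization should be noted. First, the bases of the slits are written as $m\omega$ in \cite{BDGL}; with the convention \eqref{eqV} they lie at $\pi m\omega$. Second, the dependence of $\ve^*$ on an upper bound for $|\omega|$ is not displayed in \cite{BDGL}, but it is necessary. Indeed, \eqref{eqDC} survives multiplication of $\omega$ by a large number, while the oscillation of a one-gap potential whose slit has base $k$ and fixed height $h$ is asymptotic to $8kh$ as $k\to\infty$.

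The proof in \cite{BDGL} converts the multiscale gap estimates for periodic approximants into estimates for slits. It removes an a priori assumption by a continuity argument in subexponential classes, and then passes to the limit using boundary equicontinuity of conformal maps and convergence of Dubrovin flows. We use none of these steps, and we quote no theorem involving small divisors. Our proofs rest on two observations.

The first is that $h_m$ is the maximum of the Lyapunov exponent over a gap, and the Lyapunov exponent is invariant under conjugation. A KAM iteration can therefore bound $h_m$ without estimating the accumulated conjugation, proving its convergence, or studying gap edges. What remains is one lemma, which we prove in full. Its devices are known. Resonances are removed by rotations, as in Moser--P\"oschel \cite{MP} and Eliasson \cite{El}, to whom the vanishing of the Lyapunov exponent on the spectrum is due. All nonresonant modes are removed at once, as in Hou--You \cite{HY} and \cite{CCYZ}. The closest work is that of Leguil--You--Zhao--Zhou \cite{LYZZ}, who relate the gap label to the last resonance and, by estimating the conjugations, obtain nearly optimal decay of gap lengths.

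The second is that the coefficients of the theta series in the Its--Matveev formula are given by Dirichlet integrals. These are conformally invariant, so they can be estimated in the comb itself, uniformly in the number of slits. The estimate is modeled on the lower bounds for vortex energies of Jerrard \cite{Je} and Sandier \cite{Sa}. For theta functions of infinite genus in the periodic case see \cite{McT}, and for bounds on period matrices by capacities see \cite{Mu}. We pass to infinitely many slits by truncating the comb, as in Gesztesy--Yuditskii \cite[Section 2]{GY}. This keeps $\omega$ fixed, so the limit is taken in a single compact set of potentials.

Section~\ref{secGeneral} collects general facts, and Section~\ref{secKAM} proves Theorem~\ref{thmDirect}. Section~\ref{secFinite} treats combs with finitely many slits, and Section~\ref{secTorus} deduces Theorem~\ref{thmInverse}. We write
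\[
\tau=\frac{1-\beta}5,\qquad \|f\|_r=\sum_{l\in\zv}|\hat f(l)|e^{r|l|}\quad\text{for } f:\bbT^\nu\to\bbC .
\]
This norm is submultiplicative and dominates the supremum norm. Constants $C$ and smallness conditions on $\ve$ depend only on the parameters listed in the theorem being proved.

\section{Marchenko--Ostrovskii Maps and Reflectionless Potentials}\label{secGeneral}

Let $L(z)$ be the Lyapunov exponent of the family $-y''+U(\theta+\omega x)y=zy$, $\theta\in\bbT^\nu$. For real $E$, let $\rho(E)=\lim_{x\to\infty}x^{-1}\arg(y'+iy)$ be the rotation number, where $y\ne0$ is a real solution. The following facts hold for all continuous quasiperiodic potentials; see \cite{JM,AS}.

\begin{enumerate}[(a)]
\item The function $\rho$ is continuous and nondecreasing, it vanishes on $(-\infty,E_0]$, and $\cS$ is its set of points of increase. By Sturm comparison, $E_0$ and $E_m^\pm$ are $1$-Lipschitz functions of $V$ in the uniform norm.
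\item The function $L\ge0$ is upper semicontinuous in $(z,V)$, and continuous at pairs with $z\notin\sigma(H_V)$.
\item The map $\Theta$ sends $\bbC_+$ injectively into the open first quadrant. There $\Im\Theta=L$, and $\Re\Theta$ extends continuously to $\bbR$ with boundary values $\rho$.
\end{enumerate}

A potential is reflectionless if its Weyl functions $m_\pm=\psi_\pm'(0)/\psi_\pm(0)$ satisfy $m_+(E+i0)=\overline{m_-(E+i0)}$ for a.e.\ $E\in\cS$. The diagonal Green's function $G(0,0;E)$ is strictly increasing on each open gap, so it has the sign of $E-\mu_m$ there for a unique $\mu_m\in[E_m^-,E_m^+]$. If $\mu_m$ is not an endpoint, it is a Dirichlet eigenvalue on exactly one of the half-lines $\bbR_\pm$, and $\sigma_m=\pm$ records which. The pairs $(\mu_m,\sigma_m)$ are the Dirichlet data. They range over a product of circles $\cD(\cS)$.

The set $\cS$ is homogeneous if $|\cS\cap(E-\delta,E+\delta)|\ge c\delta$ for some $c>0$ and all $E\in\cS$, $\delta>0$. It has finite gap length if $\sum_m(E_m^+-E_m^-)<\infty$. We need two more general results, both only in Section~\ref{secTorus}.

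\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item A continuous quasiperiodic potential with $L=0$ on $\cS$ is reflectionless. This is due to Kotani \cite{Ko} for almost every phase, and it holds for every phase by \cite{Re}.
\item If $\cS$ is homogeneous and has finite gap length, an element of $\cR(\cS)$ is determined by its Dirichlet data. This is due to Sodin--Yuditskii \cite{SY}; see also \cite[Section 2]{GY}.
\end{enumerate}

The following standard argument reduces Theorem~\ref{thmDirect} to a bound on $L$.

\begin{lemma}\label{lemComb}
If $L=0$ on $\cS$, then $\Omega$ has the form \eqref{eqComb}, with $h_m=\max_{[E_m^-,E_m^+]}L$ for $m\in\zv_+$. Each $h_m$ is continuous, in the uniform norm, on the set of potentials \eqref{eqV} with this property.
\end{lemma}

\begin{proof}
A nonnegative upper semicontinuous function is continuous at its zeros. By (b), $L$ is therefore jointly continuous in $z\in\bbC$ and in such potentials. Since $E_m^\pm$ are continuous in $V$, so is the stated maximum.

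By (c), $\Theta$ extends continuously to $\bbC_+\cup\bbR$, with boundary values $\rho+iL$. Let $M=\|V\|_\infty$. Comparison with constant potentials gives $\Re\Theta(z)\ge\Re\sqrt{z-M}$ and $\Im\Theta(z)\ge\Im\sqrt{z+M}$ on $\bbR$. The Poisson representation extends these inequalities to $\bbC_+$, so $\Theta(z)\to\infty$ as $z\to\infty$. Since $\Theta$ is conformal, the boundary of $\Theta(\bbC_+)$ is thus $\Theta(\bbR)$.

By (a) and the hypothesis, $\Theta(\bbR)$ consists of the two nonnegative half-axes and the slits $(k_m,k_m+ih_m]$, $m\in\zv_+$. The open quadrant with these slits removed is connected. It contains $\Theta(\bbC_+)$ and none of its boundary points, so it equals $\Theta(\bbC_+)$. Reflection in the imaginary axis gives \eqref{eqComb}.
\end{proof}

\section{The Lyapunov Exponent in the Gaps}\label{secKAM}

Identify $\bbR^2$ with $\bbC$, and write $[f,g]$ for the real linear map $u\mapsto fu+g\bar u$. Its trace is $2\Re f$ and its operator norm is $|f|+|g|$. Functions $F=[f,g]$ on $\bbT^\nu$ form a real Banach algebra under pointwise composition, with the norm $\|F\|_r=\|f\|_r+\|g\|_r$.

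By an \emph{$(\epsilon,r)$-system} we mean a family of equations
\begin{equation}\label{eqSystem}
u'=\bigl([it,c]+F(\theta+\omega x)\bigr)u,\qquad t\in\bbR,\quad |c|\le1,\quad \operatorname{tr}F=0,\quad\|F\|_r\le\epsilon .
\end{equation}
There is no restriction on the size of $t$. If the whole coefficient is written as $[f,g]$, then $(\log|u|)'=\Re(g\bar u/u)$. The Lyapunov exponent of the system therefore obeys
\begin{equation}\label{eqLg}
L\le\sup|g| .
\end{equation}

We call the system \emph{locked} if $|c|-|t|>\epsilon$. The angle $\varphi=\arg u$ satisfies $|\varphi'-t-\Im(ce^{-2i\varphi})|\le\epsilon$. In a locked system there are two angles modulo $\pi$ at which $\varphi'$ is, respectively, always positive and always negative. Hence $\varphi$ is bounded as $x\to+\infty$. This remains true after any sufficiently small bounded perturbation of the coefficient.

A \emph{conjugation of degree $m\in\zv$} is a substitution $u=B(\theta+\omega x)v$, with $B:\bbR^\nu\to\mathrm{SL}(2,\bbR)$ smooth and $2\zv$-periodic, for which $\arg u-\arg v-k_mx$ is bounded along solutions. Conjugations preserve $L$, and their degrees add under composition.

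\begin{lemma}\label{lemStep}
Let $\epsilon$ be small in terms of $a_0,b_0,\tau$, and let $\delta=\epsilon^{\tau/(5b_0)}<r\le1$. An $(\epsilon,r)$-system that is not locked has $L\le6\sqrt\epsilon$. Moreover, a conjugation of some degree $n$ transforms it into an $(\epsilon^2e^{-2|n|},r-\delta)$-system, and
\begin{equation}\label{eqResonant}
L\le\epsilon^{1-2\tau}e^{-r|n|}\qquad\text{if } n\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: making the constant part a rotation.} Increase $|t|$ by $2\epsilon$ and compensate in $F$. Then $\|F\|_r\le3\epsilon$ and $q:=|t|-|c|\ge\epsilon$. Put $p=|t|+|c|\le q+2$. After a rotation of the plane, $[it,c]$ has the matrix $\pm\left(\begin{smallmatrix}0&-p\\ q&0\end{smallmatrix}\right)$. A constant diagonal conjugation with condition number $\sqrt{p/q}$ turns this into $A=[i\alpha,0]$, where $\alpha=\pm\sqrt{pq}$. We have $p/q\le3/\epsilon$, and also $\sqrt{p/q}=p/|\alpha|\le1+2/|\alpha|$. The new coefficient is thus $A+F$, with
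\begin{equation}\label{eqF}
\|F\|_r\le\min\bigl\{6\sqrt\epsilon,\ 3\epsilon(1+2/|\alpha|)\bigr\}.
\end{equation}
In particular, \eqref{eqLg} gives $L\le6\sqrt\epsilon$.

\emph{Step 2: removing the nonresonant modes.} Put $\eta=\epsilon^\tau$. Call $l\in\zv$ resonant if $|l|\le\delta^{-4}$ and $|k_l-\alpha|<\eta$. By \eqref{eqDC},
\begin{equation}\label{eqDivisors}
|k_l|\ge a_02^{-b_0}\eta^{4/5}\ge2\eta,\qquad 0<|l|\le2\delta^{-4},
\end{equation}
so at most one index is resonant. Let $\Pi$ be the projection on functions $[f,g]$ that keeps all modes with $|l|>\delta^{-4}$, the zero mode of $f$, and the resonant mode of $g$ if there is one. The operator
\[
DY=\omega\cdot\nabla Y-AY+YA
\]
multiplies $\hat f(l)$ by $2ik_l$ and $\hat g(l)$ by $2i(k_l-\alpha)$. Hence the Fourier multiplier $T=D^{-1}(I-\Pi)$ is well defined and has norm at most $1/(2\eta)$.

Since $\tau<1/5$, \eqref{eqF} gives $\|F\|_r\le\eta/4$. The map
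\[
Z\mapsto F+F\,(TZ)-(TZ)(\Pi Z)
\]
then preserves the ball $\|Z\|_r\le2\|F\|_r$, and its Lipschitz constant there is at most $5/8$. Let $Z$ be its fixed point, and put $Y=TZ$ and $P=\Pi Z$. Then $\|Y\|_r\le1/4$ and $DY+P=F+FY-YP$. For $B=I+Y$, this identity reads
\[
\omega\cdot\nabla B=(A+F)B-B(A+P).
\]
Thus $B/\sqrt{\det B}$ is a conjugation of degree zero that replaces $F$ by the traceless part of $P$. Denote this part by $[f,g]$. Taking the traceless part replaces the first component by $i$ times its imaginary part. So $[f,g]$ is still in the range of $\Pi$, and
\begin{equation}\label{eqfg}
\|f\|_r+\|g\|_r\le2\|F\|_r\le1 .
\end{equation}

\emph{Step 3: removing the resonance.} If there is a resonant index of length at most $\delta^{-2}$, call it $n$. Otherwise put $n=0$. Multiplication by $e^{i\pi n\theta}$ is a conjugation of degree $n$, and it produces the coefficient
\[
[\,i(\alpha-k_n)+f,\ e^{-2\pi in\theta}g\,]=[\,i(\alpha-k_n)+\hat f(0),\ \hat g(n)\,]+F_+ .
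\]
The constant term has the form required in \eqref{eqSystem}. If $n=0$, then $F_+$ contains only modes with $|l|>\delta^{-2}$, so $\|F_+\|_{r-\delta}\le e^{-1/\delta}\le\epsilon^2$. If $n\ne0$, then $F_+$ comes only from modes of $f$ and $g$ with $|l|>\delta^{-4}$. Since $|n|\le\delta^{-2}$,
\[
\|F_+\|_{r-\delta}\le e^{|n|-\delta^{-3}}\le\epsilon^2e^{-2|n|}.
\]
In the latter case, \eqref{eqDivisors} gives $|\alpha|\ge|k_n|-\eta\ge\eta$, and every mode of $g$ has $|l|\ge|n|$. By \eqref{eqLg}, \eqref{eqF} and \eqref{eqfg},
\[
L\le e^{-r|n|}\|g\|_r\le18\,\epsilon\,\eta^{-1}e^{-r|n|}\le\epsilon^{1-2\tau}e^{-r|n|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDirect}]
Put $r_0=(1-2\tau)\kappa_0$. Then $\|U\|_{r_0}\le\epsilon_0:=C\ve$. For small $\ve$ we have $E_0\ge-1$ and $\epsilon_0^{1-2\tau}\le\ve^\beta$. Fix $E\ge-1$ and let $s=\max(1,E)^{1/2}$. In the variable $u=y'+isy$, the equation $H_Vy=Ey$ becomes
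\[
u'=isu-\frac{i}{2s}\,(s^2-E+V)(u-\bar u).
\]
Since $0\le s^2-E\le2$, this is an $(\epsilon_0,r_0)$-system. Also, $\rho(E)=\lim x^{-1}\arg u$.

Apply Lemma~\ref{lemStep} repeatedly, stopping if a locked system appears. After $j$ steps we have an $(\epsilon_j,r_j)$-system, reached by a conjugation of degree $m_j$, where $m_0=0$ and
\[
m_{j+1}=m_j+n_j,\qquad\epsilon_{j+1}=\epsilon_j^2e^{-2|n_j|},\qquad r_{j+1}=r_j-\epsilon_j^{\tau/(5b_0)}.
\]
Since $\epsilon_j\le\epsilon_0^{2^j}$ and $r_0>\beta\kappa_0$, all $r_j$ exceed $\beta\kappa_0$ when $\ve$ is small. We claim that
\begin{equation}\label{eqInduction}
m_j=0\qquad\text{or}\qquad L(E)\le\ve^\beta e^{-\beta\kappa_0|m_j|}.
\end{equation}
A step with $n_j=0$ does not affect this statement. If $n_j\ne0$, we use \eqref{eqResonant}, the bound $\epsilon_j\le\epsilon_0e^{-2|m_j|}$, and $1-2\tau>1/2$ to get
\[
L(E)\le\epsilon_0^{1-2\tau}e^{-|m_j|-r_j|n_j|}\le\ve^\beta e^{-\beta\kappa_0|m_{j+1}|}.
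\]
This proves \eqref{eqInduction}.

If the process never stops, then $L(E)\le6\sqrt{\epsilon_j}$ for all $j$, so $L(E)=0$. Suppose it stops at step $j$. Apply the same substitutions, with the same $s$, at an energy $E'$ close to $E$. The result is a small perturbation of a locked system, so $\rho(E')=k_{m_j}$. Thus $\rho$ is constant near $E$, and $E\notin\cS$.

It follows that $L=0$ on $\cS$. If $E\in(E_m^-,E_m^+)$ and $L(E)>0$, the process stops with $k_{m_j}=k_m$. Then $m_j=m\ne0$, and \eqref{eqInduction} gives $L(E)\le\ve^\beta e^{-\beta\kappa_0|m|}$. The theorem now follows from Lemma~\ref{lemComb}.
\end{proof}

\section{Theta Functions of Finite Combs}\label{secFinite}

From now on we assume \eqref{eqHeights}, with $\kappa\ge\kappa_0$ and $\ve$ small. The aim of this section is the following bound, which does not depend on the number of slits.

\begin{prop}\label{propFinite}
Suppose that $J=\{m\in\zv_+:h_m>0\}$ is finite, and let $\cS$ be the finite-gap set with comb \eqref{eqComb} and $\min\cS=0$. Then $\cR(\cS)\subset\cP(\omega,\ve^\beta,\beta\kappa)$.
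\end{prop}

We first recall classical finite-gap theory; see \cite{IM}, \cite[Chapter 1]{GH}, and, for our choice of cycles, \cite[Section 3]{MT}. The set $\cS=[0,\infty)\setminus\bigcup_{m\in J}(E_m^-,E_m^+)$ and the map $\Theta$ are obtained from the comb by the Schwarz--Christoffel formula. Every point of $\cD(\cS)$ is the Dirichlet data of some $V\in\cR(\cS)$, and every $V\in\cR(\cS)$ has Marchenko--Ostrovskii map $\Theta$.

Consider the two-sheeted Riemann surface branched at $0$, $\infty$ and the points $E_m^\pm$. Let $\mathbf a_m$ be the cycle over the $m$-th gap, running from left to right on the upper sheet. Let $\mathbf b_m$ be the dual cycle, which surrounds $[0,E_m^-]$ on that sheet. The holomorphic differentials $\zeta_m$ with $\int_{\mathbf a_l}\zeta_m=\delta_{lm}$ are real on the gaps and imaginary on the bands. Their matrix of $\mathbf b$-periods is $iQ$, with $Q$ real and positive definite. The differential $d\Theta$ has zero $\mathbf a$-periods, and its $\mathbf b$-periods are $2k_m$, up to a common sign. The Its--Matveev formula states that every $V\in\cR(\cS)$ has the form
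\begin{equation}\label{eqIM}
V(x)=c-2\partial_x^2\log\sum_{n\in\bbZ^J}\exp\Bigl(-\pi\,n\cdot Qn+i\sum_{m\in J}n_m(2k_mx+\phi_m)\Bigr).
\end{equation}
Here $c\in\bbR$, and the phases $\phi_m$ are real because the Dirichlet divisor has one point on each $\mathbf a_m$.

To estimate $Q$, we surround each slit by a much larger disc. For $m\in\zv_+$, put
\[
s_m=\ve e^{-\kappa|m|},\qquad\Lambda_m=\log(1/s_m),\qquad R_m=s_m^\tau,\qquad D_m=\{k\in\bbC:|k-k_m|\le R_m\}.
\]

\begin{lemma}\label{lemDiscs}
For every $m\in\zv_+$, the following hold.
\begin{enumerate}[(i)]
\item If $l\in\zv\setminus\{m\}$ and $|l|\le|m|$, then $|k_l-k_m|>2R_m$. This includes $l=0$.
\item The discs $D_l$ with $|l|>|m|$ that meet $D_m$ satisfy $\sum2R_l\le s_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $|k_l-k_m|\ge a_0(2|m|)^{-b_0}$, while $R_m\le\ve^\tau e^{-\tau\kappa_0|m|}$. For an index $l$ in (ii), we have $a_0(2|l|)^{-b_0}\le|k_l-k_m|\le2s_m^\tau$, so $1/s_m\le C|l|^{b_0/\tau}$. Therefore
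\[
\frac1{s_m}\sum2R_l\le C\ve^\tau\sum_{l\in\zv}|l|^{b_0/\tau}e^{-\tau\kappa_0|l|}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemEnergy}
For all $n\in\bbZ^J$,
\[
\pi\,n\cdot Qn\ge(1-3\tau)\sum_{m\in J}|n_m|\Lambda_m .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\sum n_m\zeta_m$, and define $u(z)=2\Re\int_z^\infty\zeta$ on $\bbC_+$. This function is constant on each band and drops by $n_m$ across the $m$-th gap. The surface consists of four half-planes, which contribute equally to the norm of $\zeta$. Riemann's bilinear relation therefore gives
\[
n\cdot Qn=\frac i2\int\zeta\wedge\bar\zeta=\int_{\bbC_+}|\nabla u|^2=\int_{\Theta(\bbC_+)}|\nabla v|^2,\qquad v=u\circ\Theta^{-1}.
\]
On the positive real axis, $v$ is a step function that drops by $n_m$ at $k_m$.

Call $r\in(s_m,R_m)$ \emph{good for $m$} if the circle $|k-k_m|=r$ meets no $D_l$ with $|l|>|m|$. By Lemma~\ref{lemDiscs}(ii), the other radii have total length at most $s_m$. Hence
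\[
\int_{\text{good}}\frac{dr}r\ge\log\frac{R_m}{2s_m}\ge(1-2\tau)\Lambda_m .
\]
By the definition and Lemma~\ref{lemDiscs}(i), a good circle avoids all slits and the imaginary axis, and good circles with different centers are disjoint. The values of $v$ at the two ends of the upper half of a good circle differ by
\[
N_m(r)=\sum_{l\in J:\ |k_l-k_m|<r}n_l .
\]
By Cauchy--Schwarz, the integral of $|\nabla v|^2$ along this semicircle is at least $N_m(r)^2/(\pi r)$. Choose a good radius $r_m$ that minimizes $|N_m(r)|$, and write $N_m=N_m(r_m)$. Since $N_m$ is an integer, $N_m^2\ge|N_m|$. Integrating over the good radii and summing over $m$, we obtain
\begin{equation}\label{eqVortex}
\pi\,n\cdot Qn\ge(1-2\tau)\sum_{m\in J}|N_m|\Lambda_m .
\end{equation}

It remains to replace $N_m$ by $n_m$. Any two of the intervals $I_m=(k_m-r_m,k_m+r_m)$, $m\in J$, are nested or disjoint. If $k_l\in I_m$ and $l\ne m$, then $|l|>|m|$ by Lemma~\ref{lemDiscs}(i), and so $I_l\subsetneq I_m$ because $r_m$ is good. In this case Lemma~\ref{lemDiscs}(ii) gives $R_l\le s_m$, that is, $\Lambda_m\le\tau\Lambda_l$.

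Call $l$ a child of $m$ if $I_l$ is maximal among the intervals properly contained in $I_m$. Then
\[
n_m=N_m-\sum_{l\text{ child of }m}N_l .
\]
Each $l$ is a child of at most one $m$, so $\sum|n_m|\Lambda_m\le(1+\tau)\sum|N_m|\Lambda_m$. The lemma follows from \eqref{eqVortex}, since $(1-2\tau)/(1+\tau)\ge1-3\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propFinite}]
The sum in \eqref{eqIM} equals $\Phi(\omega x)$, where
\[
\Phi(\theta)=\sum_{n\in\bbZ^J}e^{-\pi n\cdot Qn}\prod_{m\in J}e^{in_m(2\pi m\theta+\phi_m)},\qquad\theta\in\bbT^\nu .
\]
Put $r=(1-4\tau)\kappa$ and $q_m=s_m^{1-3\tau}e^{r|m|}\le\ve^{1-3\tau}e^{-\tau\kappa_0|m|}$. By Lemma~\ref{lemEnergy},
\[
\|\Phi-1\|_r\le\prod_{m\in J}\Bigl(1+2\sum_{j\ge1}q_m^j\Bigr)-1\le C\ve^{1-3\tau}.
\]
The power series of the logarithm then gives $\|\log\Phi\|_r\le C\ve^{1-3\tau}$. Now $V(x)=c+W(\omega x)$, where $W=-2(\omega\cdot\nabla)^2\log\Phi$ has mean zero. Since $\beta=1-5\tau$,
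\[
\|W\|_{\beta\kappa}\le8\sup_l\bigl(k_l^2e^{-\tau\kappa_0|l|}\bigr)\,\|\log\Phi\|_r\le C\ve^{\beta+2\tau}\le\ve^\beta .
\]
This is the only place where $|\omega|$ enters. Finally, $\min\sigma(H_V)=0$ forces $|c|\le\sup|W|\le\ve^\beta$.
\end{proof}

\section{Homogeneity and the Isospectral Torus}\label{secTorus}

Limits of finite-gap potentials will realize all Dirichlet data. To see that they exhaust $\cR(\cS)$, we need the hypotheses of (e). These also follow from the discs $D_m$.

\begin{lemma}\label{lemHomogeneous}
Let $V$ be as in Lemma~\ref{lemComb}, with $E_0=0$ and with heights obeying \eqref{eqHeights}. Then $\cS$ is homogeneous and has finite gap length.
\end{lemma}

\begin{proof}
Let $\Gamma_0=(-\infty,0)$, and let $\Gamma_m=(E_m^-,E_m^+)$ run over the open gaps. For $l\ne m$, consider the M\"obius invariant quantity
\[
X_{lm}=\int_{\Gamma_l}\int_{\Gamma_m}\frac{dx\,dy}{(x-y)^2}.
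\]
An automorphism of $\bbC_+$ takes the two intervals to $(-1,0)$ and $(p,\infty)$ for some $p>0$, and then $X_{lm}=\log(1+1/p)$. The standard estimate for the Teichm\"uller ring \cite[Chapter 4]{Ah} says that the extremal distance between these intervals in $\bbC_+$ is at most $\pi^{-1}\log(16(p+1))$.

Suppose that $|l|\le|m|$. By Lemma~\ref{lemDiscs}(i), $\Theta$ maps every curve in $\bbC_+$ from $\Gamma_m$ to $\Gamma_l$ to a curve that crosses the half-annulus $\{k\in\bbC_+:s_m<|k-k_m|<R_m\}$. The extremal distance is therefore at least $\pi^{-1}\log(R_m/s_m)$. Thus $16(p+1)\ge s_m^{\tau-1}$, and for small $\ve$,
\begin{equation}\label{eqCross}
X_{lm}\le32s_m^{1-\tau}\quad(|l|\le|m|),\qquad\sum_{\{l,m\}}X_{lm}\le32\sum_{m\in\zv_+}(2|m|+1)^\nu s_m^{1-\tau}\le\frac1{16}.
\end{equation}

Let $E\in\cS$ and $\delta>0$. Let $d_-$ and $d_+$ be the measures of $(E-\delta,E)\setminus\cS$ and $(E,E+\delta)\setminus\cS$. A point of the first set and a point of the second lie in different intervals $\Gamma_l$, $\Gamma_m$, at distance at most $2\delta$. So \eqref{eqCross} gives $d_-d_+/(2\delta)^2\le1/16$. One of $d_\pm$ is then at most $\delta/2$, which proves homogeneity.

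Finally, comparison with the zero potential gives $E_m^+\le k_m^2+\|V\|_\infty$. Hence
\[
E_m^+-E_m^-\le E_m^+\log(E_m^+/E_m^-)=E_m^+X_{0m}\le32(k_m^2+\|V\|_\infty)s_m^{1-\tau},
\]
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmInverse}]
Take $\ve$ so small that Theorem~\ref{thmDirect} applies to $\cP(\omega,\ve^\beta,\beta\kappa_0)$, and hence to its compact subset $\mathcal K=\cP(\omega,\ve^\beta,\beta\kappa)$. For each $m\in\zv_+$ with $h_m>0$, fix any $t_m\in[0,1]$ and any sign $\sigma_m$.

Keep only the slits with $|m|\le N$. Let $V_N$ be a finite-gap potential with this truncated comb, with $E_0=0$, and with Dirichlet data
\begin{equation}\label{eqData}
\bigl((1-t_m)E_m^-+t_mE_m^+,\ \sigma_m\bigr),
\end{equation}
where $E_m^\pm$ are its own gap edges. By Proposition~\ref{propFinite}, $V_N\in\mathcal K$, so a subsequence converges uniformly on $\bbR$ to some $V\in\mathcal K$. By (a), $V$ has $E_0=0$. By the continuity statement in Theorem~\ref{thmDirect}, $V$ has the full comb \eqref{eqComb}. In particular, its spectrum $\cS$ does not depend on the choices made. The proof of Theorem~\ref{thmDirect} showed that $L=0$ on $\cS$, so $V\in\cR(\cS)$ by (d).

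Uniform convergence of potentials implies convergence of the gap edges, of $G(0,0;E)$ for $E\notin\cS$, and of the spectra of both half-line Dirichlet operators. The first two facts identify $\mu_m(V)$, and the third identifies $\sigma_m(V)$ when $0<t_m<1$. So the Dirichlet data of $V$ are again given by \eqref{eqData}, now with the gap edges of $\cS$.

We have shown that every point of $\cD(\cS)$ is attained by an element of $\cR(\cS)\cap\mathcal K$. By Lemma~\ref{lemHomogeneous} and (e), it is attained by no other element of $\cR(\cS)$. Therefore $\cR(\cS)\subset\mathcal K$.
\end{proof}

\end{document}
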